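\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\R{\mathbb R}
\def\om{\omega}
\def\si{\sigma}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{BK-type inequalities by counting dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Van den Berg and Gandolfi established the BK inequality for increasing events in the antiferromagnetic Curie-Weiss model. They deduced it from a general theorem on random-cluster representations, which in turn rests on a counting inequality of Reimer.

We give short, self-contained proofs of both results. The Curie-Weiss inequality comes directly from a dimension count for polynomials on the cube, without Reimer's inequality and without random-cluster representations. The same proof covers every permutation-invariant measure that obeys the negative lattice condition, in arbitrary external fields. This answers their question about multibody interactions.

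The general theorem, including the part previously supplied by Reimer's inequality, is obtained from the rank-nullity formula for one matrix.
\end{abstract}

\section{Introduction and statement of results}

\subsection{Notation, background and overview}

Configurations are elements of $S^n$, with $S$ finite, and $[n]=\{1,\dots,n\}$. For $K\subset[n]$, let $\om_K$ be the restriction of $\om$ to $K$ and put $[\om]_K=\{\si\in S^n:\si_K=\om_K\}$. Given events $A,B\subset S^n$, call $(K,L)$ a \emph{witness pair} at $\om$ if $[\om]_K\subset A$ and $[\om]_L\subset B$. The event $A\square B$ consists of the configurations that have a witness pair with $K\cap L=\emptyset$.

For $\om\in\{0,1\}^n$ we write $|\om|=\sum_i\om_i$ and $\bar\om=(1-\om_i)_{i\in[n]}$, and we set $\bar B=\{\bar\om:\om\in B\}$. The words \emph{increasing} and \emph{decreasing} refer to the coordinatewise order. A probability measure $\mu$ is a \emph{BK measure} if
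\begin{equation}\label{bk}
\mu(A\square B)\le\mu(A)\mu(B)
\end{equation}
for all increasing $A$ and $B$.

Product measures are BK by \cite{BK85}. Reimer \cite{R00} showed that they satisfy \eqref{bk} for arbitrary events. The heart of his proof is the inequality
\begin{equation}\label{reimer}
|A\square B|\le|A\cap\bar B|,\qquad A,B\subset\{0,1\}^n.
\end{equation}
Van den Berg and Jonasson \cite{BJ12} used \eqref{reimer} to prove the BK property of the uniform measure on $\{|\om|=k\}$, and Jonasson \cite{J13} used Reimer's theorem for pivotal sampling.

Van den Berg and Gandolfi \cite{BG13} derived from \eqref{reimer} a general theorem about measures whose `foldings' have suitable random-cluster representations. (The method is developed further in \cite{Ga18}.) Their principal application is the antiferromagnetic Curie-Weiss model. For this they represent each folding by random matchings, find a triangular linear system for the weights of the matchings, and show by repeated differentiation that its solution is non-negative.

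Our proof for that model keeps only the elementary folding identity of Section \ref{sect-fold}. A folding of the Curie-Weiss measure is symmetric and grows towards the middle level of the cube. It is therefore a mixture of uniform measures on bands $\{k\le|\om|\le n-k\}$. For increasing events we prove \eqref{reimer} directly inside each band.

The results for specific models are stated in Section \ref{sect-results}. Section \ref{sect-general} contains the general theorem and its proof, and Section \ref{sect-gibbs} recovers its consequences for Gibbs measures. The Curie-Weiss model is treated in Section \ref{sect-perm}, which can be read immediately after Section \ref{sect-fold}. No result beyond elementary linear algebra is assumed; in particular \eqref{reimer} is not. Statement numbers from \cite{BG13} are those of the arXiv version.

\subsection{The inequalities}\label{sect-results}

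\subsubsection{The Curie-Weiss antiferromagnet}

\begin{thm}[{\cite[Theorem 1.4]{BG13}}]\label{cw-thm}
Let $J\le0$ and $h_1,\dots,h_n\in\R$. Then the probability measure
\[
\mu(\om)=\frac1Z\exp\Big(J\sum_{i<j}\om_i\om_j+\sum_ih_i\om_i\Big),\qquad\om\in\{-1,+1\}^n,
\]
is a BK measure.
\end{thm}

\subsubsection{Multibody interactions}

The quadratic form of the interaction plays no role in our argument. What we prove is the following.

\begin{thm}\label{perm-thm}
Let $\mu(\om)=q_{|\om|}\prod_{i:\,\om_i=1}\lambda_i$ be a probability measure on $\{0,1\}^n$, where all $q_j$ and $\lambda_i$ are non-negative and
\begin{equation}\label{logc}
q_{a-1}\,q_{b+1}\le q_a\,q_b,\qquad1\le a\le b\le n-1.
\end{equation}
Then $\mu$ is a BK measure.
\end{thm}

\begin{cor}\label{nlc-cor}
A permutation-invariant probability measure on $\{0,1\}^n$ is BK if it obeys the negative lattice condition
\begin{equation}\label{nlc}
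\mu(\om\vee\om')\,\mu(\om\wedge\om')\le\mu(\om)\,\mu(\om')\quad\text{for all }\om,\om'.
\end{equation}
\end{cor}

\noindent{\bf Remark:}
{\it For interactions of at most three spins, Corollary \ref{nlc-cor} is Theorem 1.5 of \cite{BG13}, where the general case is raised as a question. We know of no earlier answer. The weaker property of negative association is due to Pemantle \cite{P00}. Theorem \ref{perm-thm} also contains the weighted $k$-out-of-$n$ measures of \cite{BJ12}, for which only one $q_j$ is non-zero.}

\subsubsection{Gibbs measures, Ising and Potts models}

Subsets of $[n]$ will be called \emph{hyperedges}. The \emph{clusters} of a family of hyperedges are the connected components of the graph on $[n]$ that joins two vertices whenever a member of the family contains both. The family \emph{separates} $(K,L)$ if no cluster meets both $K$ and $L$.

Given functions $\Phi_b:S^b\to\R$, $b\subset[n]$, consider the Gibbs measure
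\begin{equation}\label{gibbs}
\mu(\om)=\frac1Z\exp\sum_b\Phi_b(\om_b).
\end{equation}
As in \cite{BG13}, $b$ is \emph{inefficient} at $\om$ if $|b|\ge2$ and
\begin{equation}\label{ineff}
\Phi_b(\om_b)+\Phi_b(\si)\le\Phi_b(\om_N\circ\si_{b\setminus N})+\Phi_b(\si_N\circ\om_{b\setminus N})
\end{equation}
for all $\si\in S^b$ and $N\subset b$. Here $\circ$ joins configurations on disjoint sets. The other hyperedges are \emph{efficient}. Let $A\boxminus B$ be the set of $\om$ at which the efficient hyperedges separate some witness pair.

\begin{thm}[{\cite[Theorem 1.10]{BG13}}]\label{gibbs-thm}
For the measure \eqref{gibbs} and arbitrary events $A$ and $B$, we have $\mu(A\boxminus B)\le\mu(A)\mu(B)$.
\end{thm}

\begin{cor}[{\cite[Theorems 1.6 and 1.9]{BG13}}]\label{ising-cor}
In the two models below, the inequality also holds when $A\boxminus B$ is defined with the indicated pairs in place of the efficient hyperedges.
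\begin{itemize}
\item[(a)] The Ising model $\mu(\om)\propto\exp(\sum_{i<j}J_{ij}\om_i\om_j+\sum_ih_i\om_i)$ on $\{-1,+1\}^n$ with all $J_{ij}\ge0$: the pairs $\{i,j\}$ with $J_{ij}\ne0$ and $\om_i=\om_j$.
\item[(b)] The Potts model $\mu(\om)\propto\exp(\sum_{i<j}J_{ij}\mathbf 1_{\om_i=\om_j})$ on $S^n$ with all $J_{ij}\le0$: the pairs $\{i,j\}$ with $J_{ij}\ne0$ and $\om_i\ne\om_j$.
\end{itemize}
\end{cor}

\section{General framework}\label{sect-general}

\subsection{Foldings}\label{sect-fold}

The reduction in this subsection is standard; see \cite{BF87,T94,R00,BG13}.

A \emph{box} is a set $Q=\prod_{i}Q_i\subset S^n$ in which every $Q_i$ has one or two elements. The coordinate $i$ is \emph{locked} in the first case and \emph{free} in the second. \emph{Flipping} a free coordinate exchanges its two values, and flipping a locked one does nothing. Inside a given box, $\bar\om$ denotes $\om$ with all coordinates flipped, and $\bar B=\{\om\in Q:\bar\om\in B\}$. The \emph{folding} of a probability measure $\mu$ on $Q$ is
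\[
w_Q(\om)=\mu(\om)\mu(\bar\om),\qquad\om\in Q,
\]
regarded as an unnormalized measure concentrated on $Q$.

A pair $(\om,\om')\in S^n\times S^n$ is of the form $(\om,\bar\om)$ in exactly one box, namely $\prod_i\{\om_i,\om_i'\}$. Summing $\mu\times\mu$ over $A\times B$ and over $E\times S^n$ therefore gives, for any three events,
\begin{equation}\label{fold}
\mu(A)\mu(B)-\mu(E)=\sum_Q\big(w_Q(A\cap\bar B)-w_Q(E)\big).
\end{equation}

\subsection{Random-cluster representations and the general theorem}

Fix a box $Q$ and put $Q_b=\prod_{i\in b}Q_i$. Consider families $\eta=(\eta_b)_{b\subset[n]}$ with $\eta_b\subset Q_b$. For $\om\in Q$, write $\om\sim\eta$ if $\om_b\in\eta_b$ for every $b$. Call $b$ \emph{active} if $\eta_b\ne Q_b$. A \emph{random-cluster representation} of $w_Q$ is a choice of weights $\nu(\eta)\ge0$ such that
\begin{equation}\label{rcr}
w_Q(\om)=\sum_{\eta:\,\om\sim\eta}\nu(\eta),\qquad\om\in Q.
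\end{equation}

\begin{thm}[{cf.\ \cite[Theorem 2.3]{BG13}}]\label{gen-thm}
Let $\mu$ be a probability measure on $S^n$ and let $A,B,E\subset S^n$. Suppose that every folding $w_Q$ has a random-cluster representation in which each $\eta$ of positive weight has these properties:
\begin{itemize}
\item[(i)] Every $\eta_b$ is invariant under flipping all coordinates in $b$.
\item[(ii)] At every $\om\in E\cap Q$ with $\om\sim\eta$, the active hyperedges separate some witness pair for $A$ and $B$.
\end{itemize}
Then $\mu(E)\le\mu(A)\mu(B)$.
\end{thm}

\noindent{\bf Remarks:}\\
{\it (i) This contains the theorem of \cite{BG13}. There, a selection rule $\Psi$ picks some of the disjoint witness pairs at each $\om$, and $E=\{\om:\Psi(A,B,\om)\ne\emptyset\}$. The pair in (ii) must be a selected one and may not depend on $\eta$. Only hyperedges of free coordinates are used, so each locked coordinate is a singleton cluster and cannot meet both sets of a disjoint pair. The normalizing constants of \cite{BG13} are absorbed in our $\nu$, and for $w_Q\equiv0$ one takes $\nu\equiv0$.\\
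(ii) The foldings of a product measure are constant and need no active hyperedges. Thus Reimer's theorem is a special case.}

\subsection{A rank inequality and proof of Theorem \ref{gen-thm}}

\begin{lem}\label{rank-lem}
Let $\tau_1,\dots,\tau_m$ be commuting permutations of a finite set $Y$, each with $\tau_j^2=\mathrm{id}$. Write $\tau_J=\prod_{j\in J}\tau_j$ and $\tau=\tau_{[m]}$. Let $A,B,X\subset Y$, and suppose that for each $x\in X$ there is a set $I=I(x)\subset[m]$ with
\[
\tau_Jx\in A\ \text{ for all }J\subset I,\qquad\tau_Jx\in B\ \text{ for all }J\subset[m]\setminus I.
\]
Then $|X|\le|A\cap\tau B|$.
\end{lem}

\begin{proof}
Take $Y$ as the basis of a vector space over the field $\R(t)$ of rational functions, and put $T=\prod_{j=1}^m(1+t\tau_j)$. Let $R$ be the submatrix of $T$ with columns in $A$ and rows in $Y\setminus B$.

For $x\in X$, the vector $g_x=\prod_{j\in I}(1-t\tau_j)\,x$ lies in the span of $A$, and
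\[
Tg_x=(1-t^2)^{|I|}\prod_{j\notin I}(1+t\tau_j)\,x
\]
lies in the span of $B$. So $g_x\in\ker R$. These vectors are linearly independent, because their coordinates in $X$ form a square polynomial matrix that is the identity at $t=0$. Hence $\dim\ker R\ge|X|$.

Next let $D=A\setminus\tau B$, so that $\tau D\subset Y\setminus B$. Since $T$ equals $t^m\tau$ plus terms of lower degree in $t$, the submatrix $(T_{\tau y,z})_{y,z\in D}$ of $R$ equals $t^m$ times the identity plus terms of lower degree. Its determinant is a monic polynomial, so $\operatorname{rank}R\ge|D|$.

By rank-nullity, $|X|\le|A|-|D|=|A\cap\tau B|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gen-thm}]
Fix $Q$ and an $\eta$ of positive weight, and set $Y=\{\om\in Q:\om\sim\eta\}$. Let $C_1,\dots,C_m$ be the clusters of the active hyperedges, and let $\tau_j$ flip all coordinates in $C_j$. An active hyperedge is contained in $C_j$ or disjoint from it, so $\tau_j$ preserves $Y$ by (i). Also $\tau_1\cdots\tau_m\,\om=\bar\om$.

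For $\om\in E\cap Y$, take a witness pair $(K,L)$ from (ii) and let $I=\{j:C_j\cap K=\emptyset\}$. The flips indexed by $I$ do not change the coordinates in $K$, and the others do not change those in $L$. Lemma \ref{rank-lem}, applied to $A\cap Y$, $B\cap Y$ and $E\cap Y$, gives
\[
|E\cap Y|\le|A\cap\bar B\cap Y|.
\]
Multiplying by $\nu(\eta)$ and summing over $\eta$ yields $w_Q(E)\le w_Q(A\cap\bar B)$. Now apply \eqref{fold}.
\end{proof}

\noindent{\bf Remark:}
{\it Flipping whole clusters is the idea of \cite{BG13}. Lemma \ref{rank-lem} is a reformulation of \eqref{reimer}, and counting dimensions with a product vector for each witness pair is Reimer's idea \cite{R00} (see also \cite{BCR99}). The simplification lies in the variable $t$, which lets both independence statements be read off from a single coefficient. Another linear-algebraic proof of Reimer's lemma, in a strengthened form, appears in the exposition \cite{BDST26} of work of Turturean.}

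\section{Gibbs measures, and proofs of Theorem \ref{gibbs-thm} and Corollary \ref{ising-cor}}\label{sect-gibbs}

These deductions follow \cite{BG13} and are included for completeness. We describe the representation by threshold variables, in the manner of Edwards and Sokal \cite{ES88}.

\begin{proof}[Proof of Theorem \ref{gibbs-thm}]
Fix $Q$. For $\si\in Q_b$ let $\phi_b(\si)=\exp(\Phi_b(\si)+\Phi_b(\bar\si))$, so that $w_Q(\om)=Z^{-2}\prod_b\phi_b(\om_b)$. Choose independent $u_b$, uniform on $[0,\max\phi_b]$, and put $\eta_b=\{\si\in Q_b:\phi_b(\si)\ge u_b\}$. The probability that $\om\sim\eta$ is proportional to $w_Q(\om)$, so a multiple of the law of $\eta$ satisfies \eqref{rcr}. Property (i) holds because $\phi_b(\bar\si)=\phi_b(\si)$.

Suppose that $\om\sim\eta$ and that $b$ is inefficient at $\om$. Taking $\si=\bar\om_b$ in \eqref{ineff} and letting $N$ vary shows that $\om_b$ minimizes $\phi_b$ on $Q_b$. As $\om_b\in\eta_b$, this forces $\eta_b=Q_b$. Thus all active hyperedges are efficient at $\om$, which gives (ii) for $E=A\boxminus B$. Theorem \ref{gen-thm} applies.
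\end{proof}

\begin{proof}[Proof of Corollary \ref{ising-cor}]
Use the potentials displayed in the statement. It suffices to show that every hyperedge with $|b|\ge2$, other than the indicated pairs, is inefficient. This is clear if $\Phi_b\equiv0$. For $b=\{i,j\}$ and $\si=(x,y)$, only the case $|N|=1$ of \eqref{ineff} needs checking. In (a) it reads $J_{ij}(\om_i-x)(\om_j-y)\le0$, which holds when $\om_i\ne\om_j$. In (b), when $\om_i=\om_j=s$, it follows from $J_{ij}\le0$ and $\mathbf 1_{x=s}+\mathbf 1_{y=s}\le1+\mathbf 1_{x=y}$.
\end{proof}

\section{Bands in the cube, and proofs of Theorems \ref{cw-thm} and \ref{perm-thm}}\label{sect-perm}

Of the preceding two sections we use only the identity \eqref{fold}.

\subsection{A counting inequality for bands}

\begin{prop}\label{band-prop}
Let $A,B\subset\{0,1\}^n$ be increasing, let $k$ be an integer with $0\le k\le n/2$, and let $W=\{\om:k\le|\om|\le n-k\}$. Then
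\[
|(A\square B)\cap W|\le|A\cap\bar B\cap W|.
\]
\end{prop}

We identify points of $\{0,1\}^n$ with subsets of $[n]$. The monomial $\prod_{i\in x}y_i$ is then the indicator of $\{y:x\subset y\}$. By triangularity, every real function on the cube has a unique expansion in monomials,
\[
f(y)=\sum_xc_x\prod_{i\in x}y_i=\sum_{x\subset y}c_x.
\]
Let $P_d$ be the space of functions with $c_x=0$ for all $|x|>d$. Thus $P_{-1}=\{0\}$ and $P_dP_e\subset P_{d+e}$. We need two facts.
\begin{itemize}
\item[(a)] \emph{Any prescribed values on $\{|y|\le d\}$ are taken by some element of $P_d$.} Indeed, extend the values arbitrarily and discard the terms with $|x|>d$.
\item[(b)] \emph{If $D$ is decreasing and $f\in P_d$ vanishes on $\{y\in D:|y|\le d\}$, then $f$ vanishes on $D$.} Indeed, induction on $|x|$ gives $c_x=0$ for all $x\in D$ with $|x|\le d$, and no other coefficient contributes to $f$ on $D$.
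\end{itemize}

\begin{proof}[Proof of Proposition \ref{band-prop}]
Put $X=(A\square B)\cap W$ and $F=A\cap\bar B$. Let $V$ be the space of functions in $P_{k-1}$ that vanish outside $F$.

Each $x\in X$ is a disjoint union of sets $K\in A$ and $L\in B$: from a disjoint witness pair $(K_0,L_0)$, take $K=x\cap K_0$ and $L=x\setminus K_0$. Fix such a splitting and define
\[
f_x(y)=\prod_{i\in K}y_i\prod_{i\in L}(y_i-1).
\]
If $f_x(y)\ne0$, then $y\supset K$ and $\bar y\supset L$, so $y\in F$. Moreover $f_x$ equals $\prod_{i\in x}y_i$ plus terms of lower degree, and $k\le|x|\le n-k$. So the $f_x$ lie in $P_{n-k}$ and are linearly independent modulo $P_{k-1}$. Hence
\[
U=V+\operatorname{span}\{f_x:x\in X\}
\]
is a subspace of $P_{n-k}$ of dimension $\dim V+|X|$, and its members vanish outside $F$.

Now restrict the members of $U$ to $W$. The image has dimension at most $|F\cap W|$. It remains to show that the kernel has dimension at most $\dim V$. For this we use
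\[
\pi(y)=\prod_{j=k}^{n-k}(|y|-j),
\]
which belongs to $P_{n-2k+1}$ and has zero set exactly $W$.

\smallskip\noindent
{\bf Claim:} {\it If $g\in U$ vanishes on $W$, then $g=\pi p$ for some $p\in V$.}

\smallskip
By (a), choose $p\in P_{k-1}$ equal to $g/\pi$ on $\{|y|<k\}$. Then $g-\pi p$ lies in $P_{n-k}$ and vanishes on $\{|y|\le n-k\}$. By (b) it vanishes on the whole cube. So $g=\pi p$, and consequently $p=0$ outside $F\cup W$.

In particular, for $|y|<k$ we have $p(y)=0$ if $y\notin A$, and $p(\bar y)=0$ if $y\notin B$. Both $y\mapsto p(y)$ and $y\mapsto p(\bar y)$ are in $P_{k-1}$, and the complements of $A$ and $B$ are decreasing. By (b), the restriction $|y|<k$ can therefore be dropped. Thus $p$ vanishes outside $A$ and outside $\bar B$, which means that $p\in V$. This proves the Claim.

The kernel is thus contained in $\pi V$, and $\dim V+|X|\le|F\cap W|+\dim V$.
\end{proof}

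\noindent{\bf Remark:}
{\it The case $k=0$ is \eqref{reimer} for increasing events. The case $k=n/2$ was obtained in \cite{BJ12}, from \eqref{reimer} for arbitrary events. Multiples of $\prod_j(|y|-j)$ are a familiar device in dimension arguments for set systems; see Alon, Babai and Suzuki \cite{ABS91}. Relations between the subcubes of a set and spaces of low-degree polynomials are known from the theory of shattering; see \cite{MR15}.}

\subsection{Proof of Theorem \ref{perm-thm}}

\begin{proof}
Let $A$ and $B$ be increasing. Fix a box $Q$ with $m$ free coordinates and $s$ coordinates locked at $1$, and identify it with $\{0,1\}^m$. The sets $A'=A\cap Q$ and $B'=B\cap Q$ are increasing in this cube. Deleting the locked coordinates from a witness pair shows that $(A\square B)\cap Q\subset A'\square B'$, where the last operation is taken in $\{0,1\}^m$.

Each free coordinate equals $1$ in exactly one of $y$ and $\bar y$. So the $\lambda_i$ contribute only a constant $c\ge0$ to the folding:
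\[
w_Q(y)=r_{|y|},\quad y\in\{0,1\}^m,\qquad\text{where }r_j=c\,q_{s+j}\,q_{s+m-j}.
\]
We have $r_j=r_{m-j}$, and \eqref{logc} gives $r_{j-1}\le r_j$ for $1\le j\le m/2$. With $r_{-1}=0$, it follows that
\[
w_Q(y)=\sum_{0\le k\le m/2}(r_k-r_{k-1})\,\mathbf 1_{k\le|y|\le m-k},
\]
and all coefficients are non-negative. Applying Proposition \ref{band-prop} to $A'$ and $B'$ in each band gives $w_Q(A\square B)\le w_Q(A\cap\bar B)$. The theorem follows from \eqref{fold}.
\end{proof}

\subsection{Proofs of Theorem \ref{cw-thm} and Corollary \ref{nlc-cor}}

\begin{proof}[Proof of Theorem \ref{cw-thm}]
If $\om$ has $k$ plus spins, then $\sum_{i<j}\om_i\om_j=\binom n2-2k(n-k)$. After renaming the spin $-1$ as $0$, the measure has the form in Theorem \ref{perm-thm}, with $\lambda_i=e^{2h_i}$ and $q_k$ proportional to $e^{-2Jk(n-k)}$. For $J\le0$ the sequence $\log q_k$ is concave, which gives \eqref{logc}.
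\end{proof}

\begin{proof}[Proof of Corollary \ref{nlc-cor}]
Write $\mu(\om)=q_{|\om|}$. For $1\le a\le b\le n-1$, the sets $\om=[a]$ and $\om'=[b+1]\setminus\{a\}$ have sizes $a$ and $b$. Their intersection has size $a-1$ and their union has size $b+1$. Hence \eqref{nlc} implies \eqref{logc}, and Theorem \ref{perm-thm} applies with all $\lambda_i=1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABS91} N. Alon, L. Babai and H. Suzuki, Multilinear polynomials and Frankl--Ray-Chaudhuri--Wilson type intersection theorems, \emph{J. Combin. Theory Ser. A} 58 (1991), 165--180.

\bibitem{BF87} J. van den Berg and U. Fiebig, On a combinatorial conjecture concerning disjoint occurrences of events, \emph{Ann. Probab.} 15 (1987), 354--374.

\bibitem{BG13} J. van den Berg and A. Gandolfi, BK-type inequalities and generalized random-cluster representations, \emph{Probab. Theory Related Fields} 157 (2013), 157--181; arXiv:1203.3665.

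\bibitem{BJ12} J. van den Berg and J. Jonasson, A BK inequality for randomly drawn subsets of fixed size, \emph{Probab. Theory Related Fields} 154 (2012), 835--844; arXiv:1105.3862.

\bibitem{BK85} J. van den Berg and H. Kesten, Inequalities with applications to percolation and reliability, \emph{J. Appl. Probab.} 22 (1985), 556--569.

\bibitem{BDST26} G. Blanc, J. Docter, C. Strassle and L.-Y. Tan, Proof of the Aaronson--Ambainis conjecture: an exposition, arXiv:2611.11626 (2026).

\bibitem{BCR99} C. Borgs, J. T. Chayes and D. Randall, The van den Berg--Kesten--Reimer inequality: a review, in \emph{Perplexing Problems in Probability}, Birkh\"auser (1999), 159--173.

\bibitem{ES88} R. G. Edwards and A. D. Sokal, Generalization of the Fortuin--Kasteleyn--Swendsen--Wang representation and Monte Carlo algorithm, \emph{Phys. Rev. D} 38 (1988), 2009--2012.

\bibitem{Ga18} A. Gandolfi, FKG (and other inequalities) via (generalized) FK representation (and iterated folding), arXiv:1801.00621 (2018).

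\bibitem{J13} J. Jonasson, The BK inequality for pivotal sampling a.k.a.\ the Srinivasan sampling process, \emph{Electron. Commun. Probab.} 18 (2013), 1--6.

\bibitem{MR15} S. Moran and C. Rashtchian, Shattered sets and the Hilbert function, arXiv:1511.08245 (2015).

\bibitem{P00} R. Pemantle, Towards a theory of negative dependence, \emph{J. Math. Phys.} 41 (2000), 1371--1390.

\bibitem{R00} D. Reimer, Proof of the van den Berg--Kesten conjecture, \emph{Combin. Probab. Comput.} 9 (2000), 27--32.

\bibitem{T94} M. Talagrand, Some remarks on the Berg--Kesten inequality, in \emph{Probability in Banach Spaces 9}, Birkh\"auser (1994), 293--297.

\end{thebibliography}

\end{document}
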